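# Random strict partitions beyond approximate factorization: a sharp criterion, logarithmic rigidity and the free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto and Śniady proved a law of large numbers and a central limit theorem for random strict partitions arising from spin representations with approximately factorizing characters. We replace their hypothesis by a necessary and sufficient one. We then strengthen both conclusions for restrictions of representations, that is, for random tableaux of arbitrary shape. The error $o(\sqrt n)$ in the law of large numbers becomes $O(\log n)$, with absolute constants and no hypothesis. The central limit theorem extends from polynomials to rough test functions and to single points. The results on tableaux also hold for ordinary Young tableaux.

## 1. Introduction

### 1.1 Setting

A spin representation $V$ of $\widetilde{\mathfrak S}_n$ defines a random strict partition $\xi$ of $n$: choose an irreducible component with probability proportional to its dimension. The character ratios satisfy $\chi^V(\pi)=\mathbb E\chi^\xi(\pi)$, where $\pi$ is a partition into odd parts, padded with ones.

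Take a uniformly random standard shifted tableau of shape $\xi$, and let $T_m$ be the shape formed by its entries $\le m$. Then $T_m$ is the random strict partition defined by the restriction of $V$ to $\widetilde{\mathfrak S}_m$ [MS, Proposition 6.1].

We treat shifted diagrams ($\varepsilon=1$) and ordinary diagrams ($\varepsilon=0$) together. Row $i$ of a shifted diagram $\lambda$ has contents $0,\dots,\lambda_i-1$. For a box of content $c$, put $Y(\square)=\{\pm(c+\frac12)\}$ in the shifted case and $Y(\square)=\{c\}$ in the ordinary case. The *height function* is
$$H_\lambda(x)=\sum_{\square\in\lambda}\ \sum_{y\in Y(\square)}(1-|x-y|)_+ .$$
The profile of [MS] is $|x|+2H_\lambda(x)$. For shifted $\lambda$, the number of rows is $H_\lambda(0)$. We write $H_m=H_{T_m}$.

### 1.2 Previous results

Given spin representations $V_n$, let $\kappa_l$ be the cumulants of $\chi^{V_n}$ with respect to concatenation of partitions. For odd $k_i\ge3$ put
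$$\mathcal K_n(k_1,\dots,k_l)=n^{(k_1+\dots+k_l)/2}\,\kappa_l\big((k_1),\dots,(k_l)\big).$$
The *approximate factorization property* says that $\mathcal K_n(k_1,\dots,k_l)=O(n^{1-l/2})$.

The main theorems of Matsumoto and Śniady [MS, Theorems 2.5 and 2.6] assume this property, convergence of the first two normalized cumulants, and a growth condition. They conclude that $H_\xi$ is within $o(\sqrt n)$ of a limit shape, and that characters and polynomial statistics of $H_\xi$ have Gaussian fluctuations. Their examples are the shifted Plancherel measure, the shifted Schur–Weyl measures, and tableaux whose shapes are balanced and converge.

The strongest related results I know are these.

* Hora [H] proved the spin law of large numbers under weaker factorization and growth assumptions, without a rate.
* For ordinary diagrams, Raposo [R] characterized the central limit theorem, in the sense of moments, in terms of characters. He also proved a multilevel theorem for polynomial statistics of tableaux, with a conditioned Gaussian free field as the limit.
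* Limit surfaces of ordinary tableaux go back to Biane [B2]. See [BBFM] for explicit formulas and local limits.
* An error bound $n^{1/4+\delta}$ away from the boundary is known for squares [PR] and shifted staircases [LPS].
* Bogachev and Su [BS] proved a pointwise central limit theorem for the ordinary Plancherel measure.

### 1.3 The sharp hypothesis

For odd $k\ge3$ and $j\ge1$ put
$$Z_k=n^{(k-1)/2}\chi^\xi(k),\qquad I_j=n^{-j-1}\int x^{2j}H_\xi(x)\,dx .$$
Call an $n$-dependent family $(W_i)$ *regular* if all means $\mathbb EW_i$ converge and all joint moments of the fluctuations $\sqrt n(W_i-\mathbb EW_i)$ converge. We centre at the mean because nothing is assumed about how fast the means converge.

**Theorem 1.** *For any spin representations $V_n$, the following are equivalent.*

1. *The limits $\gamma_k=\lim n^{(k-1)/2}\chi^{V_n}(k)$ and $\mathcal K(k_1,\dots,k_l)=\lim\mathcal K_n(k_1,\dots,k_l)$, $l\ge2$, all exist.*
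2. *The family $(Z_k)$ is regular.*
3. *The family $(I_j)$ is regular.*

*In this case the fluctuations of $(Z_k)$ have limiting cumulants $\mathcal K(k_1,\dots,k_l)$ for $l\ge3$, and limiting covariance $\mathcal K(k,k')+C_{kk'}$, where*
$$C_{kk'}=\sum_{p\ge1}\frac{kk'}p\sum_{(i),(j)}\ \prod_{s=1}^p\gamma_{i_s+j_s-1}\ -\ kk'\gamma_k\gamma_{k'} .$$
*Here $\gamma_1=1$, and $(i),(j)$ run over compositions of $k,k'$ into $p$ parts with every $i_s+j_s$ even.*

*In particular, either family is regular with Gaussian limit if and only if condition 1 holds with $\mathcal K=0$ for $l\geq3$.*

So for $l\ge3$ the bound $O(n^{1-l/2})$ can be replaced by $o(1)$, and by nothing weaker. The Gaussian case is the spin counterpart of Raposo's criterion. Section 7 gives a Gaussian example without approximate factorization, and a non-Gaussian example.

### 1.4 The law of large numbers with logarithmic error

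Let $\mathbb H$ be the upper half-plane. Put
$$S_\lambda(z)=\int\frac{H_\lambda(x)}{z-x}dx,\qquad F_\lambda(z)=z\,e^{S_\lambda'(z)},\qquad R_\lambda(z)=z-F_\lambda(z).$$
By Lemma 5 below, $R_\lambda(z)=\int(z-y)^{-1}\nu_\lambda(dy)$ for a positive measure $\nu_\lambda$ of mass $(1+\varepsilon)|\lambda|$.

Fix a diagram $\xi$ of size $N$, and let $0<\alpha\le1$. Section 2 shows that there is a unique continuous, compactly supported function $h^\alpha$ such that
$$z\exp\Big(-\int\frac{h^\alpha(x)\,dx}{(z-x)^2}\Big)=\alpha F_\xi(w)\quad\text{whenever } z,w\in\mathbb H,\ \ z=\alpha w+(1-\alpha)R_\xi(w).$$
This is Biane's free compression of $\xi$. Let $P_\eta$ be convolution with the Poisson kernel $\eta/(\pi(x^2+\eta^2))$, and let $P_0$ be the identity.

**Theorem 2.** *There are absolute constants $C,c>0$ such that for every shifted or ordinary diagram $\xi$ of size $N$, and all $1\le m\le N$, $x\in\mathbb R$, $\eta\ge0$ and $K>0$,*
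$$\mathbb P\big(|P_\eta(H_m-h^{m/N})(x)|>K\big)\le C\exp\Big(-\frac{cK^2}{\log(2+\sqrt m/(1+\eta))}\Big),\tag{1}$$
$$\mathbb P\big(\|H_m-h^{m/N}\|_\infty>K\big)\le Cm\exp\Big(-\frac{cK^2}{\log(m+1)}\Big).\tag{2}$$

Thus, for every $A$, with probability at least $1-N^{-A}$ the whole tableau is within $C_A\log N$ of a deterministic surface. No balancedness or convergence of shapes is assumed, and edges and frozen regions are included.

### 1.5 The central limit theorem

Take diagrams $\xi^{(n)}$ of sizes $N=N_n\ge n$. Let $\mu_n$ be the image of $\nu_{\xi^{(n)}}/N$ under $y\mapsto y\sqrt n/N$. Assume
$$q_n:=n/N\to q\in[0,1],\qquad \mu_n\to\mu\ \text{ vaguely}.\tag{3}$$
Every sequence of diagrams satisfies (3) along a subsequence. Put
$$r(v)=\int\frac{\mu(dy)}{v-y},\qquad \psi_\beta(v)=\beta v+(1-q\beta)r(v),\qquad 0<\beta<1/q.$$
For $z\in\mathbb H$, let $v_\beta(z)$ be the unique solution in $\mathbb H$ of $\psi_\beta(v)=z$. It extends continuously to real $z$ (Section 2). Define
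$$X_n(x,\beta)=(H_m-h^{m/N})(x\sqrt n),\qquad m=\lfloor\beta n\rfloor .$$
A *test function* is a bounded, compactly supported $\varphi$ with $\|\varphi(\cdot+s)-\varphi\|_{L^1}=O(|s|^\delta)$ for some $\delta\in(0,1)$. Indicators of bounded intervals are examples.

**Theorem 3.** *Assume (3).*

**(a)** *The variables $\int X_n(x,\beta)\varphi(x)dx$, for finitely many pairs $(\beta,\varphi)$, converge jointly to a centred Gaussian vector. For $\beta_1\ge\beta_2$ the covariance is $\iint\mathcal G\,\varphi_1(x_1)\varphi_2(x_2)\,dx_1dx_2$, where $v_i=v_{\beta_i}(x_i)$ and*
$$\mathcal G=\frac1{2\pi^2}\log\left|\frac{v_1-\bar v_2}{v_1-v_2}\right|+\frac{\varepsilon}{2\pi^2}\log\left|\frac{v_1+v_2}{v_1+\bar v_2}\right|-\frac{\beta_2\operatorname{Im}v_1\operatorname{Im}v_2}{\pi^2(1-q\beta_2)} .$$

**(b)** *If $x\in\mathbb R$ and $\operatorname{Im}v_\beta(x)>0$, then*
$$\frac{X_n(x,\beta)}{\sqrt{\log n}}\ \Longrightarrow\ \mathcal N\Big(0,\ \frac{1+\varepsilon\mathbf 1_{x=0}}{4\pi^2}\Big).$$

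For shifted tableaux, the first two terms of $\mathcal G$ are the covariance of the Gaussian free field in a quadrant. The boundary condition is Dirichlet on the real axis and Neumann on the imaginary axis, which corresponds to the diagonal of the tableau. The last term comes from fixing the number of boxes.

Part (b) shows that the logarithm in (1) has the optimal order at $\eta=0$. I do not prove a matching lower bound for the supremum in (2). To my knowledge, Theorem 2, Theorem 3(b) and the non-polynomial statement in Theorem 3(a) are new for ordinary tableaux of general shape as well.

These results apply to all three families of examples in [MS].

**Corollary 4.** **(i)** *Theorem 2 holds for every spin representation, conditionally on $\xi$. Suppose that $n^{-1/2}H_\xi(\sqrt n\,\cdot)$ converges uniformly in probability to a deterministic function, as it does under the hypotheses of [MS]. Then Theorem 3 holds with $N=n$, and the limit is asymptotically independent of $\xi$.*

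**(ii)** *Let $T_n$ have the shifted Schur–Weyl distribution with parameter $d$, or the shifted Plancherel distribution ($d=\infty$). Define $h_{m,d}$ by*
$$f=z\exp\Big(-\int \frac{h_{m,d}(x)\,dx}{(z-x)^2}\Big),\qquad f+\frac{2mf}{f^2-m^2/d^2}=z,\qquad f,z\in\mathbb H .$$
*With this centring, (1) and (2) hold for all $d$ and all $m\le n$. If $\sqrt n/d_n\to a<\infty$, then Theorem 3 holds for $\beta\le1$, with $q=0$ and $\mu=\delta_a+\delta_{-a}$.*

**Method.** Removing boxes makes $F_\lambda$ satisfy a Burgers equation with noise, which we follow along characteristics. This technique comes from Dyson Brownian motion [HL, SW]. Limiting equations of this type for Young diagrams appear in [K, H]. What allows arbitrary shapes here is identity (10): the same quantity controls both the contraction along a characteristic and the noise.

## 2. Transforms and the deterministic surface

Let $g^\lambda$ be the number of standard tableaux of shape $\lambda$.

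**Lemma 5.** *We have $R_\lambda(z)=\int(z-y)^{-1}\nu_\lambda(dy)$, where*
$$\nu_\lambda=\sum_{\square\text{ removable}}|\lambda|\frac{g^{\lambda-\square}}{g^\lambda}\sum_{y\in Y(\square)}\delta_y .$$

*Proof.* Integrating the hat functions gives $F_\lambda(z)=z\prod_\square\prod_{y\in Y(\square)}(1-(z-y)^{-2})$. In the ordinary case the lemma is then Kerov's formula for the cotransition measure [K].

In the shifted case (compare [P]) each row telescopes, and
$$\frac{F_\lambda(z)}z=\prod_i\frac{z^2-(\lambda_i+\frac12)^2}{z^2-(\lambda_i-\frac12)^2}.$$
As a function of $z^2$, its residue at $(\lambda_i-\frac12)^2$ is
$$-2\lambda_i\prod_{j\ne i}\frac{(\lambda_i-\lambda_j-1)(\lambda_i+\lambda_j)}{(\lambda_i-\lambda_j)(\lambda_i+\lambda_j-1)} .$$
Schur's formula is $g^\lambda=\frac{|\lambda|!}{\prod\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}$. So the residue is $-2|\lambda|g^{\lambda-\square}/g^\lambda$ if row $i$ ends in a removable box $\square$, and $0$ otherwise. Now expand in partial fractions. ∎

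We use the following result of Biane [B1, Lemma 4]. For a finite positive measure $\nu$ on $\mathbb R$, the map $w\mapsto w+\int(w-y)^{-1}\nu(dy)$ sends
$$\Big\{w\in\mathbb H:\int|w-y|^{-2}\nu(dy)<1\Big\}$$
conformally onto $\mathbb H$, and its inverse extends continuously to $\mathbb R$. Taking imaginary parts shows that no other point of $\mathbb H$ is sent into $\mathbb H$.

This defines $v_\beta$. It also defines the inverse $w^\alpha:\mathbb H\to\mathbb H$ of $w\mapsto\alpha w+(1-\alpha)R_\xi(w)$. Set
$$f^\alpha(z)=\alpha F_\xi(w^\alpha(z))=z-R_\xi(w^\alpha(z)).$$
The function $z-f^\alpha(z)$ has nonpositive imaginary part on $\mathbb H$. Near $\infty$ it is analytic, real on the real axis, and asymptotic to $(1+\varepsilon)\alpha N/z$. Hence it is the Cauchy transform of a positive measure of mass $(1+\varepsilon)\alpha N$.

Let $\rho_f(x)=\pi^{-1}\arg f^\alpha(x+i0)\in[0,1]$. The Poisson representation of $\arg f^\alpha$ gives
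$$\log\frac{f^\alpha(z)}z=\int\frac{\mathbf 1_{x<0}-\rho_f(x)}{z-x}\,dx .$$
The numerator has compact support and integral zero. Its compactly supported primitive is $h^\alpha$, which is therefore $1$-Lipschitz. Note that $h^1=H_\xi$.

Put $s^\alpha(z)=\int h^\alpha(x)(z-x)^{-1}dx$, so that $(s^\alpha)'=\log(f^\alpha/z)$. Differentiating $f^\alpha(\alpha w+(1-\alpha)R_\xi(w))=\alpha F_\xi(w)$ in $\alpha$ gives $\alpha\partial_\alpha\log f^\alpha=1-(f^\alpha)'$. Integrating from $\infty$, we get
$$\alpha\,\partial_\alpha s^\alpha(z)=z-f^\alpha(z).\tag{4}$$
With $w=w^\alpha(z)$ and $\alpha<1$,
$$0\le\operatorname{Im}(f^\alpha(z)-z)=\operatorname{Im}w\int\frac{\nu_\xi(dy)}{|w-y|^2}\le\min\Big(\frac{2N}{\operatorname{Im}w},\frac{\alpha\operatorname{Im}w}{1-\alpha}\Big)\le\sqrt{\frac{2N\alpha}{1-\alpha}} .$$
Since $P_\eta h^\alpha(x)=-\pi^{-1}\operatorname{Im}s^\alpha(x+i\eta)$, integrating (4) yields
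$$\|h^\alpha-h^{\alpha'}\|_\infty\le\sqrt N\,\big|\arcsin\sqrt\alpha-\arcsin\sqrt{\alpha'}\big| .\tag{5}$$

## 3. The main estimate

In Sections 3 and 4 all constants are absolute.

Take $N$ independent uniform points in $[0,1]$, independent of the tableau. Let $B(\alpha)$ be the number of them in $[0,\alpha]$, and put
$$D^\alpha=S_{T_{B(\alpha)}}-s^\alpha .$$
The process $\lambda(u)=T_{B(e^{-u})}$, $u\ge0$, is a finite Markov chain started at $\xi$. It removes $\square$ from $\lambda$ at rate $|\lambda|g^{\lambda-\square}/g^\lambda$.

Such a removal decreases $S_\lambda$ by a function $J_\square$, and $\log F_\lambda$ by $J_\square'$. For $\operatorname{Im}z\ge2$,
$$J_\square(z)=\sum_{y\in Y(\square)}\Big(\frac1{z-y}+O(|z-y|^{-3})\Big),\qquad -J'_\square(z)=\sum_{y\in Y(\square)}\Big(\frac1{(z-y)^2}+O(|z-y|^{-4})\Big).\tag{6}$$

Fix $\alpha=e^{-t}$ and $z=x+i\eta\in\mathbb H$. Put
$$w=w^\alpha(z),\quad\theta=\arg f^\alpha(z),\quad \varrho=\varrho(z)=\eta\sin\theta,\quad L=\log(2+\sqrt{\alpha N}/\eta).$$
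The *characteristic* ending at $z$ is $z_u=w-(1-e^{-u})F_\xi(w)$, for $0\le u\le t$. Write $\eta_u=\operatorname{Im}z_u$ and $f_u=f^{e^{-u}}(z_u)=e^{-u}F_\xi(w)$. Then $\dot z_u=-f_u$, $\arg f_u=\theta$ and $\operatorname{Im}f_u\ge\eta_u$. Hence
$$\eta_u\ge e^{u'-u}\eta_{u'}\quad(u\le u'),\qquad \int_0^t\frac{|f_u|}{\eta_u^2}\,du\le\frac1\varrho .\tag{7}$$
Also $\eta\ge\alpha\eta_0-2N/\eta_0$, so $\alpha\eta_0\le\eta+\sqrt{2\alpha N}$. Therefore
$$\int_0^t\Big(\frac{\operatorname{Im}f_u}{\eta_u}-1\Big)du=\log\frac{\alpha\eta_0}\eta\le CL .\tag{8}$$

Let $F_u,F'_u$ be the values at $z_u$ of $F_{\lambda(u)}$ and its derivative. Put
$$D_u=D^{e^{-u}}(z_u),\qquad\Delta_u=(D^{e^{-u}})'(z_u)=\log F_u-\log f_u .$$
Both vanish at $u=0$. Let $M_u$ be the martingale part of $D_u$, that is, the compensated sum of the jumps $-J_\square(z_u)$.

**Proposition 6.** *There is $c_0\in(0,\frac12]$ such that the following holds for $1\le K\le c_0\varrho$. Outside an event of probability at most $CLe^{-cK^2}$,*
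$$\sup_{u\le t}\eta_u|\Delta_u|\le K\qquad\text{and}\qquad|D_t-M_t|\le CK^2/\varrho .\tag{9}$$
*Moreover, $\mathbb P(|D_t|+\eta|\Delta_t|>2K)\le Ce^{-cK^2/L}$.*

*Proof.* Define
$$a_u=\eta_u^2\int\frac{\nu_{\lambda(u)}(dy)}{|z_u-y|^4},\qquad b_u=\int\frac{\nu_{\lambda(u)}(dy)}{|z_u-y|^2}=\frac{\operatorname{Im}F_u}{\eta_u}-1 ,$$
so that $a_u\le b_u$. By Lemma 5, $F_u'=1+\int(z_u-y)^{-2}\nu_{\lambda(u)}(dy)$. This gives $|F'_u|\le\operatorname{Im}F_u/\eta_u$ and
$$\operatorname{Re}F_u'-\frac{\operatorname{Im}F_u}{\eta_u}=-2a_u .\tag{10}$$

*Stopping.* Put $U_u=\eta_u\Delta_u$ and $\sigma=\inf\{u\le t:|U_u|>K\}$, with $\inf\emptyset=\infty$. Before $\sigma$ we have $|\Delta_u|\le c_0\sin\theta$, so
$$|F_u-f_u|\le2|f_u||\Delta_u|\le\operatorname{Im}f_u .\tag{11}$$
With (7) and (8), this gives the deterministic bound
$$\int_0^{\sigma\wedge t}b_u\,du\le CL+2K/\varrho\le CL .\tag{12}$$

*The process $U$.* By (6) and Lemma 5, the drift of $\Delta_u$ is
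$$-f_u\frac{F_u'}{F_u}+(F_u'-1)+1+O(a_u\eta_u^{-2})=F_u'(1-e^{-\Delta_u})+O(a_u\eta_u^{-2}).$$
Using $\dot\eta_u=-\operatorname{Im}f_u$ and (11), the drift of $U_u$ before $\sigma$ is
$$\Big(F'_u-\frac{\operatorname{Im}F_u}{\eta_u}\Big)U_u+O\Big(\frac{K^2|f_u|}{\eta_u^2}+\frac{a_u}{\eta_u}\Big).$$
The jumps of $U$ are $O(1/\eta_u)$. The sum of their squared moduli, weighted by the rates, is at most $Ca_u$. Since $K\le\eta_u$, the jumps of $|U|^2$ are $O(1)$ up to time $\sigma$.

Let $\Phi_u=\exp(c_1|U_u|^2)$ with $0<c_1\le1$. By Taylor's formula and (10), the drift of $\Phi_u$ before $\sigma$ is at most
$$c_1\Phi_u\Big(-4a_u|U_u|^2+Ca_u+Cc_1a_u|U_u|^2+\frac{CK^3|f_u|}{\eta_u^2}\Big).$$
Fix $c_1$ with $Cc_1\le1$. The function $e^{c_1s}(C-3s)$ is bounded above on $s\ge0$. So the drift is at most $Ca_u+\dot\Gamma_u\Phi_u$, where
$$\Gamma_u=Cc_1K^3\int_0^u|f_s|\eta_s^{-2}\,ds .$$
By (7), $\Gamma_t\le c_1K^2/2$ if $c_0$ is small. The process $e^{-\Gamma_u}\Phi_u-C\int_0^ua_s\,ds$, stopped at $\sigma$, is a supermartingale. Thus (12) gives
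$$e^{c_1K^2/2}\,\mathbb P(\sigma\le t)\le1+CL .$$

*The process $D$.* By (4) and (6), the drift of $D_u$ is
$$F_u-f_u-f_u\Delta_u+O(b_u/\eta_u)=f_u(e^{\Delta_u}-1-\Delta_u)+O(b_u/\eta_u).$$
Before $\sigma$ this is $O(K^2|f_u|\eta_u^{-2})$, by (11). Now (7) proves (9).

Decrease $c_0$ so that $CK^2/\varrho\le K/2$. The martingale $M_{u\wedge\sigma}$ has jumps $O(1/K)$, and its predictable quadratic variation is $O(L)$ by (12). The Bernstein–Freedman inequality, applied to real and imaginary parts, gives
$$\mathbb P(|M_{t\wedge\sigma}|>K/2)\le4e^{-cK^2/L}.$$
If $K^2\ge L$, the term $CLe^{-cK^2}$ is also bounded by $Ce^{-c'K^2/L}$. If $K^2<L$, the last assertion is trivial. ∎

## 4. Proof of Theorem 2

The next lemma takes us down to the real axis.

**Lemma 7.** *Let $D=D^\alpha$, $z=x+i\eta$ and $0\le\eta'\le\eta$. Then*
$$|\operatorname{Im}D(x+i\eta')-\operatorname{Im}D(z)|\le C\big(\varrho(z)+\eta|D'(z)|\big).$$

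*Proof.* Let $F=F_{T_{B(\alpha)}}$ and $\rho_F=\pi^{-1}\arg F(\cdot+i0)$. Integration by parts gives $D(z)=\int(\rho_f-\rho_F)(y)\log(z-y)\,dy$. For real $s\neq0$,
$$\Big|\operatorname{Im}\Big[\log(s+i\eta')-\log(s+i\eta)+\frac{i(\eta-\eta')}{s+i\eta}\Big]\Big|\le\frac{C\eta^2}{s^2+\eta^2}.$$
Indeed, the left side is always at most $\pi+1$, and Taylor's formula applies when $|s|>2\eta$. So the quantity to be estimated is at most
$$\eta|D'(z)|+C\eta\,P_\eta|\rho_f-\rho_F|(x).$$
We have $|\rho_f-\rho_F|\le\min(\rho_f+\rho_F,\,2-\rho_f-\rho_F)$. Also $\pi P_\eta\rho_f(x)=\theta$ and $\pi P_\eta\rho_F(x)=\theta+\operatorname{Im}D'(z)$. Hence
$$\pi P_\eta|\rho_f-\rho_F|(x)\le2\min(\theta,\pi-\theta)+|D'(z)|\le\pi\sin\theta+|D'(z)| .\qquad∎$$

Given $\eta'\ge0$ and $K\ge1$, take the least $\eta\ge\eta'$ with $\varrho(x+i\eta)\ge K/c_0$. It exists because $\varrho$ is continuous, is at most $\eta$, and tends to infinity with $\eta$. We have $\eta\ge(\eta'+K)/2$.

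Apply Proposition 6 at $x+i\eta$. If $\eta>\eta'$, then $\varrho(x+i\eta)=K/c_0$, and we also apply Lemma 7. After rescaling $K$ and renaming $\eta'$, we obtain
$$\mathbb P\big(|\operatorname{Im}D^\alpha(x+i\eta)|>K\big)\le C\exp\Big(-\frac{cK^2}{\log(2+\sqrt{\alpha N}/(\eta+K))}\Big)\tag{13}$$
for all $\eta\ge0$ and $K>0$. Bounded $K$ is covered by enlarging $C$.

We now pass from $B(\alpha)$ to a fixed $m$. We may assume $K\ge2$. Write $m/N=\sin^2\vartheta$ with $0<\vartheta\le\pi/2$, and put
$$\delta=\frac K{2\sqrt N},\qquad\alpha_+=\sin^2\min(\vartheta+\delta,\tfrac\pi2),\qquad\alpha_-=\sin^2(\vartheta-\delta).$$
By Jensen's inequality, the relative entropy between Bernoulli laws with parameters $\sin^2\vartheta$ and $\sin^2\vartheta'$, where $\vartheta'\in(0,\pi/2)$, is at least $-2\log\cos(\vartheta-\vartheta')\ge(\vartheta-\vartheta')^2$. So Chernoff's bound gives
$$\mathbb P(B(\alpha_+)<m)\le e^{-K^2/4},\qquad\mathbb P(B(\alpha_-)>m)\le e^{-K^2/4}.$$
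If $\vartheta\le\delta$, we instead choose $\alpha_-\in(0,m/N)$ so small that the second bound holds.

Outside these two events, $H_{B(\alpha_-)}\le H_m\le H_{B(\alpha_+)}$. By (5), $\|h^{\alpha_\pm}-h^{m/N}\|_\infty\le K/2$. Also $\sqrt{\alpha_\pm N}\le\sqrt m+K/2$. Since
$$P_\eta(H_{B(\alpha)}-h^\alpha)(x)=-\pi^{-1}\operatorname{Im}D^\alpha(x+i\eta),$$
inequality (1) follows from (13) at $\alpha_\pm$.

For $|x|\ge m+1$ we have $H_m(x)=0$ surely, so (1) forces $|h^{m/N}(x)|\le C\sqrt{\log(m+1)}$. On $[-m-1,m+1]$, take a union bound over the integers and use that both functions are $1$-Lipschitz. This proves (2). ∎

We record one more consequence. Apply (13) and the Schwarz integral formula on the circle of radius $\eta/2$ about $z=x+i\eta$. This gives
$$\mathbb E\sup_{|z'-z|\le\eta/4}\big(\eta|(D^\alpha)'(z')|+\eta^2|(D^\alpha)''(z')|\big)\le C\sqrt{\log(2+\sqrt{\alpha N}/\eta)} .\tag{14}$$

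## 5. Proof of Theorem 3

Constants may now depend on the data in the theorem.

We use the martingale central limit theorem [JS, Chapter VIII] in the following form. Suppose vector martingales start at zero, their jumps are bounded by constants tending to zero, and their terminal predictable brackets converge in probability to a constant matrix. Then their terminal values converge to the centred Gaussian law with that covariance.

Define $r_n$ and $\psi_{n,\beta}$ from $(\mu_n,q_n)$ as $r$ and $\psi_\beta$ were defined from $(\mu,q)$. Then $r_n\to r$ locally uniformly off $\mathbb R$. Call $\beta'=e^{-u}/q_n$ the *level* at time $u$. The characteristic starting at $w=Nv/\sqrt n$ satisfies
$$z_u=\sqrt n\,\psi_{n,\beta'}(v),\qquad f_u=\sqrt n\,\beta'\big(v-q_nr_n(v)\big).\tag{15}$$

### Part (a)

**Step 1: binomial sizes and complex points.** Fix finitely many pairs $(z_j,\beta_j)$ with $z_j\in\mathbb H$. Follow the characteristics that end at $\sqrt n z_j$ at level $\beta_j$. By Hurwitz's theorem their parameters $v$ converge to $v_j=v_{\beta_j}(z_j)$. In particular $\varrho\asymp\sqrt n$. Proposition 6 with $K=n^{1/8}$ gives
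$$D^{q_n\beta_j}(\sqrt nz_j)=M^{(j)}+o_P(1).$$
Here $M^{(j)}$ is the terminal value of a martingale with jumps $O(n^{-1/2})$.

Let
$$k_u(z,z')=\int\frac{\nu_{\lambda(u)}(dy)}{(z-y)(z'-y)}=\frac{F_{\lambda(u)}(z)-F_{\lambda(u)}(z')}{z-z'}-1 .$$
By (6), for $\beta_1\ge\beta_2$ the bracket of $M^{(1)}$ and $M^{(2)}$ is
$$\int_{\beta_1}^{1/q_n}\big[k_u(z_{1,u},z_{2,u})-\varepsilon k_u(z_{1,u},-z_{2,u})\big]\frac{d\beta'}{\beta'}+o_P(1).$$
To bound the error, note that $\mathbb E|\lambda(u)|=n\beta'$, and that $\operatorname{Im}z_{j,u}\ge c\sqrt n\beta'$ by (7). These facts also give $\mathbb E|k_u|\le C/\beta'$.

Let $k_u^{\rm det}$ be the same divided difference with $f^{e^{-u}}$ in place of $F_{\lambda(u)}$. It is also $O(1/\beta')$. At each fixed level, (14) gives $k_u-k_u^{\rm det}\to0$ in probability. This convergence holds in $L^1$, because $|\lambda(u)|/n$ is bounded in $L^2$. By dominated convergence we may replace $k_u$ by $k_u^{\rm det}$.

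Along two characteristics,
$$k^{\rm det}_u=-\frac d{du}\log(z_{1,u}-z_{2,u})-1.$$
Coinciding characteristics are treated by continuity. So the integral of $k^{\rm det}_u(z_{1,u},z_{2,u})$ converges to $Q(v_1,v_2)$, where
$$Q(v,v')=\log\frac{\beta_1(v-v')}{\psi_{\beta_1}(v)-\psi_{\beta_1}(v')}=-\log\Big(1-\frac{1-q\beta_1}{\beta_1}\int\frac{\mu(dy)}{(v-y)(v'-y)}\Big).\tag{16}$$
At the points in question, the term subtracted from $1$ has modulus less than $1$, by Cauchy–Schwarz and Biane's lemma.

The same computation applies to conjugated characteristics, and in the shifted case to negated ones. Hence the variables $-\pi^{-1}\operatorname{Im}D^{q_n\beta_j}(\sqrt nz_j)$ are asymptotically centred Gaussian, with covariance
$$\frac1{2\pi^2}\operatorname{Re}\big[Q(v_1,\bar v_2)-Q(v_1,v_2)+\varepsilon Q(v_1,-v_2)-\varepsilon Q(v_1,-\bar v_2)\big].\tag{17}$$

**Step 2: fixed sizes.** Fix $(z,\beta)$ and $A>0$. Put $v=v_\beta(z)$, $m=\lfloor\beta n\rfloor$ and $\widehat D_k=(S_{T_k}-s^{k/N})(\sqrt nz)$. Consider indices with $|k-m|\le A\sqrt n$.

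The increment $(S_{T_k}-S_{T_{k-1}})(\sqrt nz)$ is $O(n^{-1/2})$. Its conditional mean given $T_k,T_{k+1},\dots$ is $R_{T_k}(\sqrt nz)/k+O(n^{-3/2})$. By (2), this mean equals $n^{-1/2}(r(v)/\beta+o_P(1))$, uniformly in $k$. By (4), the increments of $s^{k/N}(\sqrt nz)$ have the same asymptotics.

The centred increments have total variance $O(n^{-1/2})$. Doob's inequality therefore gives $\max_k|\widehat D_k-\widehat D_m|=o_P(1)$. Since $A$ is arbitrary,
$$D^{q_n\beta}(\sqrt nz)=\widehat D_m+\frac{r(v)}\beta\cdot\frac{B(q_n\beta)-\beta n}{\sqrt n}+o_P(1).$$
The binomial variables are independent of the tableau. After this normalization they are asymptotically Gaussian, with covariance $\beta_2(1-q\beta_1)$.

Write $z_j=x_j+i\eta_j$. Dividing characteristic functions shows that the variables $P_{\eta_j}X_n(x_j,\beta_j)$ are asymptotically centred Gaussian. Their covariance is (17) minus
$$\frac{1-q\beta_1}{\pi^2\beta_1}\operatorname{Im}r(v_1)\operatorname{Im}r(v_2).\tag{18}$$

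**Step 3: test functions.** By (1),
$$\sup_{n,x}\mathbb E|P_\eta X_n(x,\beta)|\le C\sqrt{\log(2+1/\eta)} .$$
Since $P_\eta=P_{\eta/2}P_{\eta/2}$, we also get $\mathbb E|\partial_xP_\eta X_n|\le C_\eta$. Riemann sums therefore extend Step 2 to the integrals $\int\varphi\,P_\eta X_n$.

Next, $\|\varphi-P_\eta\varphi\|_{L^1}\le C\eta^\delta$. Telescoping over the scales $2^{-j}\eta$ gives
$$\mathbb E\Big|\int\varphi\,(X_n-P_\eta X_n)\Big|\le\sum_{j\ge1}\mathbb E\Big|\int(\varphi-P_{2^{-j}\eta}\varphi)\,P_{2^{-j}\eta}X_n\Big|\le C\sum_{j\ge1}(2^{-j}\eta)^\delta\sqrt{\log(2+2^j/\eta)} .$$
This tends to zero with $\eta$, uniformly in $n$.

It remains to let $\eta_1=\eta_2\to0$ in the covariance. The $v_j$ converge and are locally bounded. For each $v'$ occurring in (17), formula (16) gives
$$-\log2\le\operatorname{Re}Q(v_1,v')\le C+\log^+\frac1{|x_1-\operatorname{Re}\psi_{\beta_1}(v')|},$$
and $v'$ does not depend on $x_1$. So the kernels are bounded in $L^2_{\rm loc}$, and we may pass to the almost-everywhere limit under the integral.

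The identity $r(v_j)=(z_j-\beta_jv_j)/(1-q\beta_j)$ shows that $\psi_{\beta_1}(v_2)$ tends to some $p\in\mathbb C$. Since $|x_1\pm p|=|x_1\pm\bar p|$, the denominators from (16) cancel in (17). This leaves the first two terms of $\mathcal G$. The same identity turns (18) into the third. ∎

### Part (b)

Let $\beta_n\to\beta$, $\alpha=q_n\beta_n$ and $\eta=(\log n)^{1/4}$. Follow the characteristic ending at $z=x\sqrt n+i\eta$. By Hurwitz's theorem, its parameter $v_n$ tends to $v=v_\beta(x)\in\mathbb H$. So $\sin\theta\ge c$, by (15).

Apply Proposition 6 with $K=\sqrt\eta$. The event $\Omega_n$ on which (9) holds has probability tending to $1$. On this event, Lemma 7 gives
$$(H_{B(\alpha)}-h^\alpha)(x\sqrt n)=-\pi^{-1}\operatorname{Im}M_t+O(\eta).\tag{19}$$
Directly from its definition, $\operatorname{Im}J_\square(z_u)=-(1+O(1/\eta))\sum_{y\in Y(\square)}\eta_u|z_u-y|^{-2}$. Hence
$$\langle\operatorname{Im}M\rangle_t=(1+o(1))\int_0^t(a_u+\varepsilon\tilde a_u)\,du,\qquad\tilde a_u=\int\frac{\eta_u^2\ \nu_{\lambda(u)}(dy)}{|z_u-y|^2|z_u+y|^2}.$$
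In the shifted case $\tilde a_u\le a_u$, by symmetry and Cauchy–Schwarz.

*Early times.* Fix $0<\delta<\beta\operatorname{Im}v$. For large $n$ there is a time $u_*$ with $\eta_{u_*}=\delta\sqrt n$. By (15), its level is bounded. By (7) and $a_u\le2|\lambda(u)|/\eta_u^2$, we get $\mathbb E\int_0^{u_*}a_u\,du=O(1)$.

*Late times.* The interval $[u_*,t]$ has bounded length. On it,
$$(f^{e^{-u}})'(z_u)=1-\frac{r_n'(v_n)}{\psi'_{n,\beta'}(v_n)}=O(1).$$
Indeed, for $\beta\le\beta'\le1/q$ we have $(1-q\beta')\int|v-y|^{-2}\mu(dy)\le\beta'$, and $\operatorname{Re}(v-y)^{-2}<|v-y|^{-2}$. So $\operatorname{Re}\psi_{\beta'}'(v)>0$, and compactness gives the bound.

Let $\Delta_u'=(D^{e^{-u}})''(z_u)$. Differentiate $F=fe^{\Delta}$ in $z$, and use (10) and (11). On $\Omega_n$ we get
$$\Big|2a_u-\frac{\operatorname{Im}f_u}{\eta_u}\Big|\le C+C|f_u|\min\Big(\frac1{\eta_u},\ \frac{|\Delta_u|}{\eta_u}+|\Delta_u'|\Big).$$
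By (14), the integral of the right side over $[u_*,t]$ has expectation at most
$$C+C\int_\eta^\infty\min\big(s^{-1},s^{-2}\sqrt{\log n}\big)ds=O(\log\log n).$$
Also $\int_{u_*}^t\operatorname{Im}f_u/\eta_u\,du=\log(\delta\sqrt n/\eta)$. Therefore
$$\int_0^ta_u\,du=\big(\tfrac14+o_P(1)\big)\log n .$$

*The reflected term.* Let $\varepsilon=1$. If $x=0$, then $z_u$ is purely imaginary by symmetry, and $\tilde a_u=a_u$.

If $x\ne0$, then $|z_u|\ge c\sqrt n$, because $z_u$ lies on the ray from $z$ in direction $\theta$. One of $|z_u\pm y|$ is at least $|z_u|$. So on $\Omega_n$ we have $\tilde a_u\le C\eta_u^2b_u/n\le C\eta_u\operatorname{Im}f_u/n$, and $\int_{u_*}^t\tilde a_u\,du=O(1)$.

The martingale central limit theorem now gives the asserted limit for (19), divided by $\sqrt{\log n}$.

Finally take $\beta_n^\pm=\beta\pm\eta/\sqrt n$. With probability tending to $1$, $B(q_n\beta_n^-)\le m\le B(q_n\beta_n^+)$. By (5), the corresponding centrings differ from $h^{m/N}$ by $O(\eta)=o(\sqrt{\log n})$. Since $H_k$ increases with $k$, the limit transfers to $H_m$. ∎

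## 6. Proof of Corollary 4

(i) Let $N=n$ and $\widetilde H(x)=n^{-1/2}H_\xi(x\sqrt n)$. Then
$$r_n(v)=v-v\exp\Big(-\int\widetilde H(x)(v-x)^{-2}dx\Big).$$
So uniform convergence of $\widetilde H$ implies (3). Pass to almost surely convergent subsequences in a Skorokhod representation. Theorem 3 then shows that the conditional characteristic functions given $\xi$ converge in probability to deterministic Gaussian ones. This gives both convergence and asymptotic independence.

(ii) Put $\|\pi\|=|\pi|-\ell(\pi)$, and write $n^{\downarrow k}$ for the falling power. The normalized characters are
$$\mathrm{Ch}_\pi(\xi)=|\xi|^{\downarrow|\pi|}\,2^{\|\pi\|/2}\chi^\xi(\pi).$$
By Ivanov [I], $\mathrm{Ch}_\pi$ is a polynomial in the odd power sums $p_k=\sum_i\xi_i^k$. Its leading term is $\prod_ip_{\pi_i}$ for the grading $\deg p_k=k$.

Fix $n$ and $d$. Take $\xi=(j+d,\dots,j+1)$, or $\xi=(j,\dots,1)$ if $d=\infty$, and let $j\to\infty$. Then $\chi^\xi(\pi)\to(\sqrt2d)^{-\|\pi\|}$. This is the Schur–Weyl character, or the Plancherel character if $d=\infty$ [MS, Section 6]. Characters determine the law linearly [MS, Lemma 2.2], so the law of $T_n$ converges to the required one.

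By Lemma 5, $R_\xi(Nv/m)\to2mv/(v^2-m^2/d^2)$ uniformly near $v=\infty$. Hence $f^{m/N}$ converges, on a fixed neighbourhood of $\infty$, to the function $f$ in the statement. So the $h^{m/N}$ have a common compact support and convergent moments. Being $1$-Lipschitz, they converge uniformly to $h_{m,d}$.

The bounds (1) and (2) do not involve $N$, so they pass to the limit. For Theorem 3, choose $j=j(n)$ so large that (3) holds and that the errors in total variation and in the centrings tend to zero. ∎

## 7. Proof of Theorem 1

Filter the algebra spanned by the $\mathrm{Ch}_\pi$ by $\deg\mathrm{Ch}_\pi=|\pi|+\ell(\pi)$. We use two algebraic facts, which involve no assumption on representations.

**(A)** [MS, Theorem 4.2]. The cumulant of $\pi\mapsto\mathrm{Ch}_\pi$ at $(k_1),\dots,(k_l)$ has degree at most $\sum_i(k_i+1)-2(l-1)$. Moreover, up to terms of degree at most $k+k'-2$,
$$\mathrm{Ch}_{k,k'}-\mathrm{Ch}_k\mathrm{Ch}_{k'}=-\sum_p\frac{2^{p-1}kk'}p\sum_{(i),(j)}\mathrm{Ch}_{i_1+j_1-1,\dots,i_p+j_p-1},$$
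with summation as in Theorem 1.

**(B)** [MS, Proposition 4.9]. The functions $\int x^{2j}H_\xi(x)dx$, $j\ge0$, have degrees $2j+2$ and generate the filtered algebra.

Give $Z_k$ weight $k+1$. By (A) and induction, the $\mathrm{Ch}_k$ also generate the filtered algebra. So on strict partitions of $n$, an element of degree at most $d$, divided by $n^{d/2}$, is a polynomial in $(Z_k)$ of weight at most $d$ whose coefficients converge as $n\to\infty$.

**Conditions 2 and 3.** By this remark and (B), each of the families $(Z_k)$ and $(I_j)$ is polynomial in the other, with bounded degrees and convergent coefficients. Expand these polynomials about the means. If one family is regular, then so is the other, and its limiting fluctuations are linear images of those of the first. This proves the equivalence, together with its Gaussian version.

**Conditions 1 and 2.** Both include the convergence $\gamma_{k,n}:=\mathbb EZ_k\to\gamma_k$, which we now assume. Introduce indeterminates $x_k$ of weight $k+1$, for odd $k\ge3$. Put
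$$y_k=\sqrt n(x_k-\gamma_{k,n}),\qquad Y_k=\sqrt n(Z_k-\gamma_{k,n}).$$
We work in the finite-dimensional space of polynomials of weight at most $d$, with $d$ fixed and $n\ge d$. Limits of operators are taken in the basis of $y$-monomials, and $\partial_k=\partial/\partial y_k$.

For $x_\pi=\prod_ix_{\pi_i}$ define
$$\Lambda^\xi(x_\pi)=n^{\|\pi\|/2}\chi^\xi(\pi),\qquad \widetilde\Lambda^\xi(x_\pi)=\frac{\mathrm{Ch}_\pi(\xi)}{2^{\|\pi\|/2}n^{(|\pi|+\ell(\pi))/2}},\qquad W_nx_\pi=\frac{n^{|\pi|}}{n^{\downarrow|\pi|}}x_\pi .$$
Then $\Lambda^\xi=\widetilde\Lambda^\xi W_n$. We find the limit of each factor.

By (A), the $\widetilde\Lambda^\xi$-cumulants of the $y_k$ are polynomials in $Y$, of weight at most the total weight of their arguments. They converge coefficientwise:

* in order one, to $Y_k$;
* in order two, to the constant $-C_{kk'}-kk'\gamma_k\gamma_{k'}$, since the powers of $2$ cancel;
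* in order $l\ge3$, to $0$, because of a factor $n^{1-l/2}$.

The moment–cumulant formula therefore gives $\widetilde\Lambda^\xi(P)=(\widetilde O_nP)(Y)$ for deterministic operators
$$\widetilde O_n\to\exp\Big(-\tfrac12\sum_{k,k'}(C_{kk'}+kk'\gamma_k\gamma_{k'})\partial_k\partial_{k'}\Big).$$

Next let $\mathcal E=\sum_kkx_k\,\partial/\partial x_k$, so that $\mathcal Ex_\pi=|\pi|x_\pi$. Then $\mathcal E/\sqrt n$ converges to the nilpotent operator $\mathcal A=\sum_kk\gamma_k\partial_k$. For integers $0\le s\le d$,
$$\frac{n^s}{n^{\downarrow s}}=\prod_{i<s}\Big(1-\frac in\Big)^{-1}=\sum_{j<J}n^{-j}\phi_j(s)+O(n^{-J}),$$
where $\phi_j$ is a polynomial with leading term $s^{2j}/(2^jj!)$. Changing between the $x$- and $y$-bases costs only a fixed power of $n$. Taking $J$ large, we get $W_n\to\exp(\mathcal A^2/2)$.

Consequently, the functional $\Lambda_n=\mathbb E\Lambda^\xi$ satisfies
$$\Lambda_n(P)=\mathbb E\big[(O_nP)(Y)\big],\qquad O_n=\widetilde O_nW_n\to\exp\Big(-\tfrac12\sum_{k,k'}C_{kk'}\partial_k\partial_{k'}\Big).$$
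The limit operator is invertible. So the moments of $Y$ converge if and only if $\Lambda_n$ converges on all $y$-monomials.

The $\Lambda_n$-cumulants of the $y_k$ are $0$ in order one, and are exactly $\mathcal K_n$ in higher orders. This proves the equivalence. The limit operator multiplies formal moment generating functions by $\exp(-\frac12\sum C_{kk'}t_kt_{k'})$, which gives the stated cumulants. ∎

**The limit shape.** Under the conditions of Theorem 1, the moments of the even measure $n^{-1/2}H_\xi(x\sqrt n)\,dx$ converge in probability. Suppose their limits determine a measure, as they do under the growth condition of [MS]. Then the measures converge weakly in probability. Their densities are $1$-Lipschitz, so they converge uniformly in probability. Thus Theorem 1 contains the law of large numbers of [MS] as well as its central limit theorem.

**The hypothesis is strictly weaker.** Let $d=\lfloor\sqrt n\rfloor$, and let $\chi_d(\pi)=(\sqrt2d)^{-\|\pi\|}$ be the Schur–Weyl character ratio. For rational $p_n\in[0,1]$, the function $(1-p_n)\chi_d+p_n\chi_{d+1}$ is the character ratio of a direct sum of spin representations.

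Each $\chi_d$ is multiplicative. So for $l\ge2$, the number $\mathcal K_n(k_1,\dots,k_l)$ is the $l$-th cumulant of a Bernoulli$(p_n)$ variable, multiplied by
$$\prod_i\big(-(k_i-1)2^{-(k_i-1)/2}+o(1)\big).$$
If $p_n=1/\lceil\log n\rceil$, Theorem 1 gives Gaussian fluctuations, although approximate factorization fails already for $l=3$. If $p_n=1/2$, it gives a non-Gaussian limit.
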